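# Four-term recurrence relations for the multi-indexed Laguerre, Jacobi, Wilson and Askey–Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odake proved that the $M$-indexed orthogonal polynomials of Laguerre, Jacobi, Wilson and Askey–Wilson type satisfy a recurrence with $2M+3$ terms. Its coefficients are polynomials of bounded degree, and its leading coefficient is constant. We show that four terms suffice, for every $M$ and all but a bounded number of $n$, and that in general three terms do not. We also show that $2M+3$ is optimal if the coefficients must be independent of the index set.

## 1. Known and new results

Let $y_n=P_{D,n}(\eta)$ be the multi-indexed polynomials of Laguerre (L), Jacobi (J), Wilson (W) or Askey–Wilson (AW) type [3, 4]. The index set $D$ has $M\ge1$ elements $d_j\ge1$, each of type I or II. The denominator polynomial $\Xi_D$ has nominal degree $\ell\ge M$. Definitions are in §2.

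Call a recurrence *monic* if it expresses its highest member as a combination of lower members with polynomial coefficients. Say it has *bounded degree* if the degrees of its coefficients are bounded independently of $n$. Both conditions matter. Without the first, three-term relations can be obtained by elimination, as for quasi-orthogonal polynomials [10]. Without the second, they follow from Bézout's identity whenever consecutive members are coprime.

To my knowledge, the shortest known monic recurrences of bounded degree for general $D$ are the following.

* Odake [1] found one with $2M+3$ terms. Its coefficients have degree at most $M+1$ and depend on $D$ only through $M$. It was extended to the Hermite case in [5] and to the ($q$-)Racah case in [2, V].
* There are relations $X(\eta)y_n=\sum_k r_{n,k}y_{n+k}$ with constant $r_{n,k}$. The first had $4\ell+1$ terms [6]. This was lowered to $2\ell+3$ by Miki and Tsujimoto [7], Durán [8], Gómez-Ullate, Kasman, Kuijlaars and Milson [9], and Odake [2].

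These lengths are at least five and grow with $M$.

**Theorem 1.** *In each of the four families, assume $\deg\Xi_D=\ell$.*

*(a) For every $n\ge1$, with at most $(4\ell+1)M$ exceptions,*
$$y_{n+2}=u_n(\eta)\,y_{n+1}+v_n(\eta)\,y_n+w_n(\eta)\,y_{n-1}.$$
*Here $u_n,v_n,w_n$ are polynomials of degree at most $2\ell$ that depend rationally on $n$ (on $q^n$ for AW).*

*(b) Four is optimal. For every $D$ and generic parameters, no monic relation of bounded degree among three consecutive members holds for infinitely many $n$. The exact exceptions are given in §6.*

The hypothesis $\deg\Xi_D=\ell$ is the usual nondegeneracy assumption. Nothing is assumed about the zeros of $\Xi_D$.

Compared with [1], the shorter length has a price. Finitely many $n$ may be excluded, the degree bound is $2\ell$, and the coefficients depend on $D$. The dependence on $D$ is unavoidable, by Proposition 8.

The proof first derives a three-term relation with explicit outer coefficients. It then removes the leading coefficient by raising the order, which is the idea of desingularization of recurrence operators (see [11]). The main point is that one extra term is always enough.

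## 2. Setting and explicit formulas

### The classical families

Let $P_n$ be the standard classical polynomials, with
$$\eta P_n=A_nP_{n+1}+B_nP_n+C_nP_{n-1}.\tag{1}$$
For L and J we take $\alpha,\beta>-1$. For W and AW the parameters $a_1,\dots,a_4$ are closed under conjugation. They satisfy $\operatorname{Re}a_i>0$ for W, and $0<|a_i|<1$ with $0<q<1$ for AW. Then $A_nC_{n+1}\ne0$. For $n\ge1$ the coefficients in (1) are regular values of rational functions of $n$, or of $q^n$ [1, §3.1].

For W put $\eta=-x^2$, $\alpha=a_3+a_4-1$ and $\beta=a_1+a_2-1$. For AW put $\eta=(q^x+q^{-x})/2$, $q^{\alpha+1}=a_3a_4$ and $q^{\beta+1}=a_1a_2$. Choose the logarithms so that $\beta-\alpha\in\mathbb Z$ whenever $q^{\beta-\alpha}\in q^{\mathbb Z}$.

Let $\rho=\alpha+\frac12$ for L, and $\rho=(\alpha+\beta+1)/2$ otherwise. Put
$$E(\nu)=\nu\ \ (\mathrm L),\qquad E(\nu)=\nu^2\ \ (\mathrm{J,W}),\qquad E(\nu)=q^\nu+q^{-\nu}\ \ (\mathrm{AW}),$$
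and write $E_n=E(n+\rho)$, also for half-integer $n$. Let $\partial=d/d\eta$ and $Tu(x)=u(x+1)$. Then $HP_n=E_nP_n$, where
$$H=\begin{cases}-\eta\partial^2+(\eta-\alpha-1)\partial+E_0&(\mathrm L),\\ (\eta^2-1)\partial^2+((\alpha+\beta+2)\eta+\alpha-\beta)\partial+E_0&(\mathrm J),\\ V(x)(T-1)+V(-x)(T^{-1}-1)+E_0&(\mathrm{W,AW}),\end{cases}$$
$$V(x)=\frac{\prod_k(a_k+x)}{2x(2x+1)}\ \ (\mathrm W),\qquad V(x)=\frac{q^{-\rho}\prod_k(1-a_kq^x)}{(1-q^{2x})(1-q^{2x+1})}\ \ (\mathrm{AW}).$$

### The multi-indexed polynomials

We recall the construction from [3, 4] and [1, Appendix]. A *seed* of index $d$ is one of the functions $\varphi=g\,\xi_d(\eta)$ below. It satisfies $H\varphi=E(\nu(d))\varphi$.

| type | $g$ | $\xi_d$ | $\nu(d)$ |
|---|---|---|---|
| L, I | $e^\eta$ | $L_d^{(\alpha)}(-\eta)$ | $-d-\frac12$ |
| L, II | $\eta^{-\alpha}$ | $L_d^{(-\alpha)}(\eta)$ | $d+\frac12$ |
| J, I | $(\eta+1)^{-\beta}$ | $P_d^{(\alpha,-\beta)}$ | $d+\frac{\alpha-\beta+1}2$ |
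| J, II | $(\eta-1)^{-\alpha}$ | $P_d^{(-\alpha,\beta)}$ | $d+\frac{\beta-\alpha+1}2$ |
| W/AW, I | $g_{\rm I}^{(0)}$ | $P_d$ with $a_1,a_2$ twisted | $d+\frac{\alpha-\beta+1}2$ |
| W/AW, II | $g_{\rm II}^{(0)}$ | $P_d$ with $a_3,a_4$ twisted | $d+\frac{\beta-\alpha+1}2$ |

Twisting means $a\mapsto1-a$ for W and $a\mapsto q/a$ for AW. Further,
$$g_{\rm I}^{(c)}=\prod_{k=1,2}\frac1{\Gamma(a_k+c+x)\Gamma(a_k+c-x)}\ \ (\mathrm W),\qquad g_{\rm I}^{(c)}=q^{x^2+c^2}\prod_{k=1,2}(a_kq^{c+x},a_kq^{c-x};q)_\infty\ \ (\mathrm{AW}),$$
and $g_{\rm II}^{(c)}$ is the same with $k=3,4$.

For L and J, let $W[u_1,\dots,u_m]$ be the Wronskian, and put $h=1$ and $u^{\langle2\rangle}=u^2$. For W and AW, put
$$W[u_1,\dots,u_m]=\det\Big(u_k\big(x+i-\tfrac{m+1}2\big)\Big)_{i,k=1}^m,$$
$$h=\tfrac12\big(\eta(x+1)-\eta(x-1)\big),\qquad u^{\langle2\rangle}=u(x+\tfrac12)\,u(x-\tfrac12).$$

For a list $D$ of $m_1$ seeds of type I and $m_2$ of type II, with $m=m_1+m_2$, write $W_D$ for its determinant. Then $W_D=\mathcal G_{m_1,m_2}\,\Xi_D(\eta)$, where
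$$\mathcal G_{m_1,m_2}=\begin{cases}e^{m_1\eta}\,\eta^{-(m_1+\alpha)m_2}&(\mathrm L),\\ (\eta+1)^{-(m_2+\beta)m_1}(\eta-1)^{-(m_1+\alpha)m_2}&(\mathrm J),\\ \prod\limits_{1\le i<k\le m}h\big(x+\frac{i+k-m-1}2\big)\prod\limits_{i=0}^{m_1-1}g_{\rm I}^{(\frac{m-1}2-i)}\prod\limits_{i=0}^{m_2-1}g_{\rm II}^{(\frac{m-1}2-i)}&(\mathrm{W,AW}).\end{cases}$$
Up to a nonzero constant, $\Xi_D$ is the denominator polynomial of [1]. (For W and AW, divide row $j$ of the determinant there by $r_j^{\rm I}r_j^{\rm II}$.) Its degree is at most
$$\ell_D=\sum d_j-\binom{m_1}2-\binom{m_2}2+m_1m_2,\tag{2}$$
with equality for distinct seeds and generic parameters. Index $0$ is allowed here.

We need the identities
$$\mathcal G_{m_1+1,m_2}\,\mathcal G_{m_1-1,m_2}=h\,\mathcal G_{m_1,m_2}^{\langle2\rangle},\qquad \mathcal G_{m_1,m_2+1}\,\mathcal G_{m_1,m_2-1}=h\,\mathcal G_{m_1,m_2}^{\langle2\rangle},\tag{3}$$
for $m_1\ge1$ and $m_2\ge1$ respectively. For L and J they are immediate. For W and AW, the $g$-factors match because $(g^{(c)})^{\langle2\rangle}=g^{(c+1/2)}g^{(c-1/2)}$. The $h$-factors are indexed by pairs among $m+1$ consecutive points, and the extra $h$ comes from the two extreme points.

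Now fix $D$ as in Theorem 1, with seeds $\varphi_1,\dots,\varphi_M$ and $\ell=\ell_D$. Then
$$y_n=\sigma\,W[\varphi_1,\dots,\varphi_M,P_n].\tag{4}$$
We use only that $\sigma$ is independent of $n$, that the operator acting on $P_n$ in (4) has coefficients rational in
$$\zeta=\eta\ \ (\mathrm{L,J}),\qquad\zeta=x\ \ (\mathrm W),\qquad\zeta=q^x\ \ (\mathrm{AW}),$$
and that $y_n$ is a polynomial in $\eta$, of degree $\ell+n$ for large $n$.

### The recurrences

Using the function $\nu(d)$ for the type of $\varphi_j$, put
$$\nu_j=\nu(d_j),\qquad e_j=E(\nu_j),\qquad e_j^\pm=E(\nu(d_j\pm1)),\qquad\mu_j=E(\nu(d_j-\tfrac12)).$$
Let $\varphi_j^-$ be the seed of the same type with index $d_j-1$. Let $D-j$ be $D$ with $\varphi_j$ omitted, and let $D+j$ be the list $\varphi_1,\dots,\varphi_M,\varphi_j^-$.

Let $\tilde C_j$ be the coefficient of $\xi_{d_j-1}$ in the three-term recurrence for $\eta\,\xi_{d_j}$. Put
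$$\kappa_j=(e_j^+-e_j^-)\,\tilde C_j,\qquad c_j=(-1)^{M+j+1}\,\frac{\kappa_j}2\prod_{k\ne j}\frac{e_j-e_k}{\mu_j-\mu_k}.$$
Common factors in $\kappa_j$ are cancelled before the parameters are specialized. Section 3 shows that these constants are finite. Define
$$\boxed{\ \Lambda(\mu;\eta)=\Xi_D^{\langle2\rangle}\prod_{k=1}^M(\mu-\mu_k)+\sum_{j=1}^Mc_j\,\Xi_{D-j}\,\Xi_{D+j}\prod_{k\ne j}(\mu-\mu_k).\ }\tag{5}$$
By (2), $\deg(\Xi_{D-j}\Xi_{D+j})\le2\ell-2$. So $\Lambda$ has degree $2\ell$ in $\eta$, with leading coefficient proportional to $\prod_k(\mu-\mu_k)$.

Let $f(\eta)$ be the monic greatest common divisor of the coefficients of $\Lambda$ as a polynomial in $\mu$. Put
$$\delta_n(\eta)=\Lambda(E_{n+1/2};\eta)/f(\eta),\qquad\lambda=2\ell-\deg f.$$

**Theorem 2.** *(i) For every $n\ge0$ there is a polynomial $\gamma_n$ of degree at most $\lambda+1$, given by (17), such that (with $y_{-1}=0$)*
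$$A_n\delta_{n-1}\,y_{n+1}+C_n\delta_n\,y_{n-1}=\gamma_n\,y_n.\tag{6}$$

*(ii) For every $n\ge1$, with at most $(4\ell+1)M$ exceptions, $\delta_n$ has degree $\lambda$ and is coprime to $\delta_{n-1}$.*

*(iii) For these $n$, define $\tau_n$ by $A_n\delta_{n-1}\tau_n\equiv\gamma_{n+1}\pmod{\delta_n}$ and $\deg\tau_n<\lambda$. Then*
$$A_{n+1}y_{n+2}=\frac{\gamma_{n+1}-A_n\delta_{n-1}\tau_n}{\delta_n}\,y_{n+1}+\frac{\gamma_n\tau_n-C_{n+1}\delta_{n+1}}{\delta_n}\,y_n-C_n\tau_n\,y_{n-1},\tag{7}$$
*and both quotients are polynomials.*

For example, one Laguerre seed of type I and index 1 gives $\delta_n=(n+\alpha+2)(\eta+\alpha+1)^2-(\alpha+1)$.

## 3. The exponents of the seeds

Put $r_j=c_j\,\Xi_{D-j}\Xi_{D+j}/\Xi_D^{\langle2\rangle}$. This is a rational function of $\eta$ that vanishes at infinity. If $r_j\ne0$, let $o_j$ be its order of vanishing there.

For L, we have $\mu_j=-d_j$ in type I and $\mu_j=d_j$ in type II. So the $\mu_j$ are distinct, as are the $e_j$. The discussion through Lemma 4 concerns J, W and AW.

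For AW, $E(\nu)=E(\nu')$ means $\nu\equiv\pm\nu'$ modulo the period $2\pi i/\log q$. Each $\nu_j\pm\nu_k$ lies in $\mathbb Z$ or in $\mathbb Z\pm(\beta-\alpha)$. By our choice of logarithms, it is congruent to an integer only if it equals that integer. We may therefore treat such congruences as equalities.

We expand at $\zeta=\infty$. For W and AW, replace each $g$ by a formal series with the same ratio $g(x+1)/g(x)$, and read $\eta^s$ as $x^{2s}$ or $q^{sx}$. This changes neither the eigenvalue equations nor $r_j$. In all three families, $g$ has leading power $\eta^{-\beta}$ in type I and $\eta^{-\alpha}$ in type II.

Say that a series $c\,\eta^s(1+O(1/\zeta))$, with $c\ne0$, has *degree* $s$ and *exponent* $s+\rho$. Two facts follow by comparing leading terms.

* $H$ multiplies the leading term by $E(s+\rho)$.
* For series of degrees $s_1,\dots,s_m$, the determinant $W$ has degree at most $\sum s_i-\varepsilon\binom m2$, where $\varepsilon=1,\frac12,0$ for J, W, AW. The coefficient of that power is a nonzero multiple of the Vandermonde determinant of the $s_i$ (of the $q^{s_i}$ for AW).

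Hence $\deg\Xi_D=\ell$ means exactly that $\deg\xi_{d_j}=d_j$ for all $j$ and that the $\nu_j$ are distinct. Then $\varphi_j$ has exponent $\nu_j$.

**Lemma 3.** *(i) $\nu_j+\nu_k\ne1$ for all $j,k$.*

*(ii) $\nu_j+\nu_k\ne0$ for $j\ne k$.*

*(iii) If $j\ne k$ and $\nu_j+\nu_k=2$, then the two seeds have the same type. If $d_k$ is the larger index, then $\deg\xi_{d_k-1}<d_k-1$.*

*Proof.* For seeds of different types, $\nu_j+\nu_k=d_j+d_k+1\ge3$. So let the types agree, with $d_j\le d_k$. Put $b=\beta-\alpha$ in type I and $b=\alpha-\beta$ in type II. Then $\nu_j+\nu_k=d_j+d_k+1-b$.

The coefficient of $\eta^d$ in $\xi_d$ is a nonzero multiple of $(d+1-b)_d$ or $(q^{d+1-b};q)_d$. It vanishes exactly when $b$ is an integer in $[d+1,2d]$. So $b$ is not an integer in $[d_k+1,2d_k]$.

This excludes $b=d_j+d_k$, proving (i). For $d_j<d_k$ it excludes $b=d_j+d_k+1$, proving (ii). If $d_j<d_k$ and $b=d_j+d_k-1$, it forces $d_j=1$ and $b=d_k\in[d_k,2d_k-2]$, proving (iii). ∎

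By (i) and (ii), the $\mu_j$ are distinct, and so are the $e_j$.

The denominator of $\tilde C_j$ is $2\nu_j(2\nu_j-1)$, or $(1-q^{2\nu_j})(1-q^{2\nu_j-1})$ for AW. The first factor cancels against $e_j^+-e_j^-$, and the second is nonzero by (i). So $\kappa_j$ is finite and continuous in the parameters.

**Lemma 4.** *If $r_j\ne0$, then $o_j\in\{2,2\nu_j\}$. Moreover $o_j=2\nu_j$ if $\nu_j-1$ is one of the $\nu_k$, or if $\deg\xi_{d_j-1}<d_j-1$.*

*Proof.* If $\varphi_j^-$ has exponent $\nu_j-1$ and this equals some $\nu_k$, subtract a multiple of $\varphi_k$ to cancel the leading term. Otherwise leave $\varphi_j^-$ unchanged. Call the result $\chi$. Then $W[\varphi_1,\dots,\varphi_M,\chi]=W_{D+j}\ne0$.

Since $H\chi=E(\nu_j-1)\chi$, the exponent $\nu$ of $\chi$ is $\nu_j-1$ or $1-\nu_j$. In the two stated cases it is lower than $\nu_j-1$, so it equals $1-\nu_j$. In all cases $\nu$ differs from every $\nu_k$, by construction or by Lemma 3(i).

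By (3), $r_j=c_jW_{D-j}W_{D+j}/(hW_D^{\langle2\rangle})$. Since $h$ has degree $1-\varepsilon$, the degree formula gives $o_j=1+\nu_j-\nu$. ∎

Finally, in all four families,
$$(H-e_j^+)(\eta\varphi_j)+\kappa_j\varphi_j^-\in\mathbb C\,\varphi_j.\tag{8}$$
For generic parameters this follows from the three-term recurrence of the $\xi_d$. It extends to our parameters by continuity.

## 4. Coprimality: proof of Theorem 2(ii)

Let $\mathfrak R(\nu)$ be the resultant in $\eta$ of the two polynomials $\Lambda(E(\nu\pm\frac12);\eta)/f(\eta)$, both of degree $\lambda$. If $\lambda=0$, put $\mathfrak R=1$.

**Proposition 5.** *$\mathfrak R$ is not identically zero.*

*Proof.* Otherwise the two polynomials have a common irreducible factor of positive degree in $\eta$, in $\mathbb C[\nu,\eta]$ or $\mathbb C[q^{\pm\nu},\eta]$. By the definition of $f$, this factor also involves $\nu$. For every large $\eta$ it therefore has a root $\nu$, and by irreducibility neither $E(\nu+\frac12)$ nor $E(\nu-\frac12)$ is one of the $\mu_k$. Both numbers then solve
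$$1+\sum_j\frac{r_j(\eta)}{\mu-\mu_j}=0.$$

The $\mu_j$ are distinct and $r_j(\infty)=0$. Clear the denominators that actually occur and apply the implicit function theorem. For large $\eta$ there is exactly one solution for each $j$ with $r_j\ne0$, namely
$$m_j(\eta)=\mu_j-r_j(\eta)\,(1+o(1)),$$
and it is holomorphic at infinity. So along some sequence $\eta\to\infty$ we have
$$E(\nu-\tfrac12)=m_j(\eta),\qquad E(\nu+\tfrac12)=m_k(\eta),$$
with $j,k$ fixed and $r_j,r_k\ne0$.

For L, the limit gives $\mu_k-\mu_j=1$. The two seeds then have the same type and consecutive indices. For the one with the larger index, the enlarged list contains a repeated seed. So $r_j$ or $r_k$ vanishes, a contradiction.

For J, W and AW, Lemma 3(i) gives $E'(\nu_j-\frac12)\ne0$. We may therefore write $m_j=E(\omega_j)$, where $\omega_j$ is holomorphic at infinity and $\omega_j-(\nu_j-\frac12)$ vanishes there to order exactly $o_j$. Do the same for $k$.

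For some fixed signs, $\pm\omega_j\pm\omega_k=1$ along a subsequence, and hence identically. (For AW this holds up to a fixed multiple of the period.) Since $\omega_j$ is not constant, $j\ne k$. It follows that $o_j=o_k$. Letting $\eta\to\infty$ leaves three cases, up to exchanging $j$ and $k$.

* **$\nu_k=\nu_j+1$.** Lemma 4 gives $o_k=2\nu_j+2$ and $o_j\in\{2,2\nu_j\}$. So $\nu_j=0$ and $\nu_j+\nu_k=1$, contrary to Lemma 3(i).
* **$\nu_j+\nu_k=0$.** This contradicts Lemma 3(ii).
* **$\nu_j+\nu_k=2$, with $d_j<d_k$.** Lemmas 3(iii) and 4 give $o_k=2\nu_k$. So $\nu_k=1$ or $\nu_k=\nu_j$. Either way $\nu_j=\nu_k$, a contradiction. ∎

For L, $\mathfrak R$ has degree at most $2\lambda M$. For the other families it has at most $4\lambda M$ zeros (modulo the period), and $\mathfrak R(-\nu)=\pm\mathfrak R(\nu)$. In those families the numbers $\pm(n+\rho)$, $n\ge1$, are all distinct.

In every case, $\mathfrak R(n+\rho)=0$ for at most $2\lambda M\le4\ell M$ values $n\ge1$. Also, $\deg\delta_n<\lambda$ only when $E_{n+1/2}$ is one of the $\mu_k$, which excludes at most $M$ more values. This proves Theorem 2(ii).

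## 5. The three-term relation

Let $F=\mathbb C(\zeta)$. Let $\mathcal O$ be the algebra of differential operators over $F$ (for L, J), or of finite sums $\sum f_iT^i$ with $f_i\in F$ (for W, AW).

For W and AW we now evaluate all Casoratians, and the functions $h,\mathcal G,\sigma$, at $x+M/2$. The polynomials $y_n,\Xi,\Lambda,f,\delta_n$ are evaluated at $\theta=\eta(x+M/2)$, while $P_n$ and $\eta$ stay at $x$. For L and J put $\theta=\eta$. Then (4) reads $y_n=\mathcal AP_n$, with
$$\mathcal A=\sum_{i=0}^M\mathfrak a_i\partial^i\quad\text{or}\quad\mathcal A=\sum_{i=0}^M\mathfrak a_iT^i,\qquad\mathfrak a_i\in F.$$

### 5.1. A determinant of operators

Let $K=[H,\eta]$, and let $E$ be a scalar variable. Every $X\in\mathcal O$ has a unique reduction
$$X\equiv a_X(E)+b_X(E)K\pmod{\mathcal O(H-E)},\qquad a_X,b_X\in F[E].$$
Indeed, if $H=p\partial^2+\cdots$, then $K=2p\partial+(\text{function})$. In the difference case, $K\equiv2h(x)V(x)T+(\text{element of }F[E])$.

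Define the alternating $F$-bilinear form $\{X,Y\}=a_Xb_Y-b_Xa_Y\in F[E]$, and put
$$R=\{\mathcal A,\mathcal A\eta\},\qquad S=\{\mathcal A,\mathcal AH\eta\},\qquad U=\{\mathcal A\eta,\mathcal AH\eta\}.$$

Let $Q_n$ solve (1) for $n\ge1$, with $Q_0=0$ and $Q_1=1$. Put $\mathbf p_n=(P_n,Q_n)$. Then $\pi_n=\det(\mathbf p_n,\mathbf p_{n+1})$ is a nonzero constant, and $A_n\pi_n=C_n\pi_{n-1}$.

**Lemma 6.** *Let $s_n,s_n'\in F$ have bounded degree as rational functions. If $s_nP_n+s_n'P_{n-1}=0$ and $n$ is large enough, then $s_n=s_n'=0$.*

*Proof.* The polynomials $P_n$ and $P_{n-1}$ are coprime, so their quotient has degree at least $n$. ∎

Define
$$\iota_nX=a_X(E_n)\,\mathbf p_n+b_X(E_n)\big[A_n(E_{n+1}-E_n)\,\mathbf p_{n+1}+C_n(E_{n-1}-E_n)\,\mathbf p_{n-1}\big].$$
Since $KP_n=(H-E_n)\eta P_n$, the first component of $\iota_nX$ is $XP_n$. Also
$$\det(\iota_nX,\iota_nY)=A_n\pi_n(E_{n+1}-E_{n-1})\,\{X,Y\}(E_n).\tag{9}$$

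Put $\mathbf y_n=\iota_n\mathcal A$. For fixed $k$ and $X$, the vector $\iota_{n+k}X$ is a combination of $\mathbf p_n$ and $\mathbf p_{n-1}$ with coefficients of bounded degree. By Lemma 6, *a bounded-degree relation among the first components of such vectors holds for the vectors themselves when $n$ is large.* We call this lifting.

Lifting gives, for large $n$ and any scalar $e$,
$$\iota_n\big(\mathcal A(H-e)\eta\big)=A_n(E_{n+1}-e)\,\mathbf y_{n+1}+B_n(E_n-e)\,\mathbf y_n+C_n(E_{n-1}-e)\,\mathbf y_{n-1}.$$
Put $\Delta_\pm(\nu)=S(E(\nu))-E(\nu\mp1)\,R(E(\nu))$. Taking $e=E_{n\mp1}$ and using (9), we get
$$\det(\mathbf y_n,\mathbf y_{n+1})=\pi_n\Delta_+(n+\rho),\qquad\det(\mathbf y_{n-1},\mathbf y_n)=\pi_{n-1}\Delta_-(n+\rho).\tag{10}$$

Hence $\Delta_+(\nu-\frac12)=\Delta_-(\nu+\frac12)$ identically. Outside case L, this function is even, because $\Delta_+(\nu)=\Delta_-(-\nu)$. So in every case it is a polynomial in $E(\nu)$. That is, there is $\mathcal P\in F[\mu]$ with
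$$\Delta_\pm(\nu)=\mathcal P\big(E(\nu\pm\tfrac12)\big).\tag{11}$$

### 5.2. Evaluation of the determinant

**Proposition 7.** *$\mathcal P(\mu)=G\,\Lambda(\mu;\theta)$ for some nonzero $G\in F$.*

*Proof.* We compute the leading coefficient of $\mathcal P$ and its values at the $\mu_j$.

**The leading coefficient.** We claim that $\mathcal P$ has degree $M$, with leading coefficient
$$2(-1)^M\sigma^2N\,h\,W_D^{\langle2\rangle},\tag{12}$$
where $N\in F$ is nonzero and is defined below. Since $\mathcal AH\eta\equiv\mathcal AK+E\mathcal A\eta$,
$$\Delta_-(\nu)=\{\mathcal A,\mathcal AK\}-\big(E(\nu+1)-E(\nu)\big)R\qquad\text{at }E=E(\nu).\tag{13}$$

*Differential case.* Put $N=1/(2p^M)$. Induction gives
$$\partial^{2k}\equiv(E/p)^k+O(E^{k-1})+O(E^{k-1})\,\partial,\qquad\partial^{2k+1}\equiv O(E^k)+\big((E/p)^k+O(E^{k-1})\big)\partial.$$
So $\{\partial^i,\partial^k\}$ has degree at most $(i+k-1)/2$, and $\{\partial^M,\partial^{M+1}\}$ has leading term $(-E/p)^M/(2p)$. Thus $\deg R\le M-1$, and $\{\mathcal A,\mathcal AK\}$ has leading term $\mathfrak a_M^2(-E/p)^M$.

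Now $\mathfrak a_M=\sigma W_D$ and $E(\nu+1)-E(\nu)=o(E(\nu))$. So (13) gives (12).

*Difference case.* Use the relations $T^i(H-E)\equiv0$. They show that for $i<k$ the polynomial $\{T^i,T^k\}$ has degree $k-i-1$, and that its leading coefficient $N_{ik}$ satisfies
$$N_{i,k+1}=N_{ik}/V(x+k),\qquad N_{i-1,k}=N_{ik}/V(-x-i).$$
Put $N=N_{0M}$ and $\eta_i=\eta(x+i)$. We have
$$K=V(x)(\eta_1-\eta_0)\,T+V(-x)(\eta_{-1}-\eta_0)\,T^{-1}.$$
Only the extreme shifts contribute to the top powers of $E$, so
$$R=\mathfrak a_0\mathfrak a_MN(\eta_M-\eta_0)E^{M-1}+\cdots,$$
$$\{\mathcal A,\mathcal AK\}=\mathfrak a_0\mathfrak a_MN(\eta_{M+1}-\eta_M+\eta_0-\eta_{-1})E^M+\cdots.$$
Let $\nu\to\infty$ for W, and $q^\nu\to\infty$ for AW. Reading $q=1$ for W, (13) gives
$$\frac{\Delta_-(\nu)}{E(\nu-\frac12)^M}\longrightarrow\mathfrak a_0\mathfrak a_MN\,q^{M/2}\big[\eta_{M+1}-\eta_{-1}-q(\eta_M-\eta_0)\big]=2\,\mathfrak a_0\mathfrak a_MN\,h(x+\tfrac M2).$$
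Since $\mathfrak a_0\mathfrak a_M=(-1)^M\sigma^2W_D^{\langle2\rangle}$, this is (12).

**The value at $\mu_j$.** Take a second solution of $H\psi=e_j\psi$, locally in $\eta$ or on a generic lattice $x+\mathbb Z$. Choose it so that $\Omega=\varphi_jK\psi-\psi K\varphi_j\ne0$. Then
$$\{X,Y\}(e_j)=\big(X\varphi_j\cdot Y\psi-X\psi\cdot Y\varphi_j\big)/\Omega.\tag{14}$$

In $W[\varphi_1,\dots,\varphi_M,\psi]$, keep the first two rows. In the differential case, replace row $\partial^{i+1}$ by $p^{-1}\partial^{i-1}(H-e_j)$. In the difference case, replace row $T^{i+1}$ by $V(x+i)^{-1}T^i(H-e_j)$. Here $1\le i\le M-1$.

These row operations are unitriangular, and the new rows annihilate $\varphi_j$ and $\psi$. Block expansion gives
$$\mathcal A\psi=(-1)^{M-j}\,\sigma\,\Omega N\,W_{D-j}\prod_{k\ne j}(e_k-e_j).\tag{15}$$

By (11), $\mathcal P(\mu_j)=\{\mathcal A,\mathcal A(H-e_j^+)\eta\}(e_j)$. We have $\mathcal A\varphi_j=0$, so (8) gives $\mathcal A(H-e_j^+)\eta\varphi_j=-\kappa_j\sigma W_{D+j}$. By (14) and (15),
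$$\mathcal P(\mu_j)=(-1)^{j+1}\kappa_j\,\sigma^2N\,W_{D-j}W_{D+j}\prod_{k\ne j}(e_j-e_k).\tag{16}$$

**Conclusion.** Write $W_D=\mathcal G\,\Xi_D$ and put $G=2(-1)^M\sigma^2Nh\,\mathcal G^{\langle2\rangle}$. By (12), $G\in F$. By (3), (12) and (16), the polynomials $\mathcal P$ and $G\Lambda$ have degree $M$, the same leading coefficient, and the same values at the $M$ distinct points $\mu_j$. They are therefore equal. ∎

### 5.3. The middle coefficient: proof of Theorem 2(i)

In a two-dimensional space, $\{X,Y\}Z+\{Y,Z\}X+\{Z,X\}Y\equiv0$. Take $X=\mathcal A$, $Y=\mathcal A\eta$, $Z=\mathcal AH\eta$, and apply this to $P_n$:
$$S(E_n)\,\mathcal A\eta P_n-R(E_n)\,\mathcal AH\eta P_n=U(E_n)\,y_n.$$
Expand by (1), and use (11) and Proposition 7. This gives (6) for every $n\ge0$, with
$$\gamma_n=\frac{U(E_n)-B_n\big(S(E_n)-E_nR(E_n)\big)}{Gf}\in F.\tag{17}$$
It remains to prove that $\gamma_n$ is a polynomial in $\theta$.

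Put $[n,m]=\det(\mathbf y_n,\mathbf y_m)/(Gf)$. By construction, all the $[n,m]$ and all the $\gamma_n$ have one common denominator. Lifting (6) and using (10), we have for large $n$ and $m>n$
$$[n,n+1]=\pi_n\delta_n,\qquad A_m\delta_{m-1}[n,m+1]=\gamma_m[n,m]-C_m\delta_m[n,m-1].\tag{18}$$

Let $\zeta_0$ be a zero of the common denominator, with $\zeta_0\ne0$ for AW. By the definition of $f$, $\delta_m$ does not vanish at $\zeta_0$ for large $m$.

Suppose $\gamma_m$ has a pole at $\zeta_0$ for infinitely many $m$. Its Laurent coefficients are rational in $m$ or $q^m$, so it then has a pole for all large $m$. By (18), the pole order of $[n,m]$ at $\zeta_0$ increases strictly with $m$. This contradicts the common denominator.

So for large $n$, $\gamma_n$ has no poles (apart from $\zeta=0$ for AW). By (18), the same holds for $[n,m]$ with $m\ge n$. By (6), $\gamma_n$ is a rational function of $\theta$, and hence a polynomial in $\theta$. Comparing degrees in (6) gives $\deg\gamma_n\le\lambda+1$.

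To pass to all $n$, note that $R/(Gf)$ and $S/(Gf)$ are polynomials in $\theta$ of degree at most $\lambda$, by (11) and Proposition 7. So by (17), $U(E)/(Gf)$ is a polynomial in $\theta$ of degree at most $\lambda+1$ for infinitely many $E$. Being polynomial in $E$, it is so for every $E$. Now (17) proves Theorem 2(i) for all $n\ge0$. ∎

## 6. The four-term relation and its optimality

**Proof of Theorems 2(iii) and 1(a).** For large $n$, two steps of (18) give
$$A_n[n-1,n+1]=\pi_{n-1}\gamma_n,$$
$$A_nA_{n+1}\,\delta_n\,[n-1,n+2]=\pi_{n-1}\big(\gamma_n\gamma_{n+1}-A_nC_{n+1}\delta_{n-1}\delta_{n+1}\big).$$
Since $[n-1,n+2]$ has no poles,
$$\gamma_n\gamma_{n+1}\equiv A_nC_{n+1}\delta_{n-1}\delta_{n+1}\pmod{\delta_n}.\tag{19}$$
The remainder of the difference on division by $\delta_n$ is rational in $n$ or $q^n$. So (19) holds for every $n\ge1$ with $\deg\delta_n=\lambda$.

Now let $n$ be as in Theorem 2(ii). Add $\tau_n$ times relation (6) at $n$ to relation (6) at $n+1$, and divide by $\delta_n$. The result is (7).

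The first quotient in (7) is a polynomial by the definition of $\tau_n$. For the second, (19) gives
$$A_n\delta_{n-1}\big(\gamma_n\tau_n-C_{n+1}\delta_{n+1}\big)\equiv0\pmod{\delta_n},$$
and $\delta_{n-1}$ is invertible modulo $\delta_n$.

The three coefficients in (7) have degrees at most $\max(1,\lambda-1)$, $\lambda$ and $\lambda-1$. All of these are at most $2\ell$. The coefficients are rational in $n$ or $q^n$ by construction. ∎

**Remark.** The relation of [1] also has a constant lowest coefficient. For large $n$, five terms suffice to achieve this too. Choose $\tau_n'$ with $C_{n+1}\delta_{n+1}\tau_n'\equiv\gamma_n\pmod{\delta_n}$. The same argument expresses $y_{n-1}$ through $y_n,y_{n+1},y_{n+2}$ with polynomial coefficients. Add this relation to (7) at $n+1$.

**Proof of Theorem 1(b).** We prove the following exact criterion.

> A monic relation $y_{n+1}=u_ny_n+v_ny_{n-1}$ of bounded degree holds for infinitely many $n$ if and only if $\kappa_j\,\Xi_{D+j}=0$ for every $j$.

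If all these products vanish, then $\lambda=0$, and (6) is such a relation.

Conversely, lift such a relation. This gives $[n,n+1]=-v_n[n-1,n]$, so $\delta_{n-1}$ divides $\delta_n$ for infinitely many $n$. By Theorem 2(ii), $\lambda=0$, that is, $\deg f=2\ell$. But $f$ divides $\Lambda(\mu_j;\eta)$, which has degree at most $2\ell-2$. So $\Lambda(\mu_j;\eta)=0$ for every $j$. Since $\Xi_{D-j}\ne0$ and the $e_k$ are distinct, $\kappa_j\Xi_{D+j}=0$.

It remains to see that the criterion fails for generic parameters. Let $d=d_j$ be the smallest index of its type. For J, W and AW, assume $\beta-\alpha\notin\mathbb Z$. Then $\Xi_{D+j}\ne0$, because the seeds in $D+j$ have distinct exponents (distinct eigenvalues for L).

By the formulas for $C_n$ in [1, §3.1], $\kappa_j\ne0$ except in the following cases. For type II they are:

* $d=\alpha$ (L, J, W), or $q^d=q^\alpha$ (AW);
* $d=a_k-a_i$ (W), or $q^d=a_k/a_i$ (AW), with $i\in\{1,2\}$ and $k\in\{3,4\}$.

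For type I, replace $\alpha$ by $\beta$ and exchange $\{1,2\}$ with $\{3,4\}$. For Laguerre type I there is no exception. Generic parameters avoid all of these conditions. ∎

## 7. Relations that do not depend on the index set

**Proposition 8.** *Take $M+1$ seeds with nonzero Wronskian or Casoratian. Suppose that, for infinitely many $n$, one nontrivial relation of bounded degree,*
$$\sum_{k=0}^{L-1}R_{n,k}(\eta)\,P_{D,n+k}(\eta)=0,$$
*holds for all $M$-element subsets $D$ of these seeds, in the normalization (4). Then $L\ge2M+3$.*

*Proof.* The operator $\mathcal A$ belonging to $D$ annihilates the seeds in $D$, but not the remaining seed. So these $M+1$ operators form an $F$-basis of the span of the $\partial^i$, or of the $T^i$, with $0\le i\le M$. Therefore the nonzero polynomial
$$Z_n(Y)=\sum_kR_{n,k}(\theta)\,P_{n+k}(Y)\in F[Y]$$
is divisible by $\prod_{i=0}^M(Y-\eta_i)$. Here $\eta_i=\eta$ for L and J, and $\eta_i=\eta(x+i)$ for W and AW.

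Consider a combination of $P_a(Y),\dots,P_b(Y)$ that vanishes at $Y=\eta_i$. Assume that $a$ is large, $b-a$ is bounded, and the coefficients have bounded degree. Using (1), subtract multiples of $(Y-\eta_i)P_m(Y)$ for $m=b-1,\dots,a+1$. What remains is a combination of $P_a(Y)$ and $P_{a+1}(Y)$, with coefficients of bounded degree, that vanishes at $\eta_i$. It is zero by Lemma 6.

So the quotient by $Y-\eta_i$ is a combination of $P_{a+1},\dots,P_{b-1}$, again with coefficients of bounded degree. Applying this $M+1$ times to $Z_n$ leaves a nonzero polynomial. Hence $L-2(M+1)\ge1$. ∎

Thus Odake's length $2M+3$ is optimal among relations independent of $D$. Once the coefficients may depend on $D$, the optimal length of a monic relation is, in general, four.
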